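\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\title[Hilbert's 1888 theorem for even symmetric forms: a short proof]
{A short proof of the analogue of Hilbert's 1888 theorem for even symmetric forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goel, Kuhlmann and Reznick showed that all positive semidefinite even
symmetric forms of degree $2d$ in $n\ge2$ variables are sums of squares
exactly when $n=2$, $d\le 2$ or $(n,2d)=(3,8)$. We give a short,
self-contained proof of both directions. All the counterexamples come from
one extension of Schur's inequality to $n$ variables, and Euler's identity
shows that they are not sums of squares. The ternary octic case, a theorem
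of Harris, is reduced to finding a double root of a quartic in one variable.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an $n$-ary $2d$-ic form, that is, a real homogeneous polynomial
of degree $2d$ in $n$ variables. We say that $f$ is \textit{positive
semidefinite} (psd) if $f\ge0$ on $\mathbb R^n$, and a \textit{sum of
squares} (sos) if $f=\sum_r h_r^2$ for finitely many real forms $h_r$ of
degree $d$. Throughout, $n\ge2$ and $d\ge1$.

By Hilbert's theorem of 1888 \cite{Hil}, the two notions agree for binary
forms, quadratic forms and ternary quartics, and in no other case. The list
is the same for \textit{symmetric} forms, those fixed by all permutations of
the variables. This is due to Choi and Lam \cite{CL} and to Goel, Kuhlmann
and Reznick \cite{GKR1}.

The list grows for \textit{even symmetric} forms, which are the forms
$g(x_1^2,\dots,x_n^2)$ with $g$ symmetric. Following \cite{GKR}, write
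$\Delta_{n,2d}$ for the set of even symmetric $n$-ary $2d$-ics that are psd
but not sos. Robinson \cite{Rob} found a form in $\Delta_{3,6}$. Choi, Lam
and Reznick proved that $\Delta_{n,6}\ne\emptyset$ for $n\ge3$ \cite{CLR}
and observed that $\Delta_{n,4}=\emptyset$ (see \cite[Section 1]{GKR}).
Harris \cite{Har} proved that $\Delta_{3,8}=\emptyset$; he also found forms
in $\Delta_{3,10}$ and $\Delta_{4,8}$ (see again \cite[Section 1]{GKR}).
Goel, Kuhlmann and Reznick \cite{GKR} settled all remaining cases, with the
following result.

\medskip
\noindent\textbf{Main Theorem.} $\Delta_{n,2d}=\emptyset$ if and only if
$n=2$, $d\le2$ or $(n,2d)=(3,8)$.
\medskip

The proof in \cite{GKR} is the only earlier proof of the whole
classification that we know. It treats degrees $8$, $10$ and $12$ by separate
examples, and reaches higher degrees by multiplying with squares of auxiliary
forms, which must be shown to be irreducible. It also relies on the earlier
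results above and on the description of even symmetric sextics in \cite{CLR}.
Debus and Riener \cite{DR} later reproved Harris's theorem using
representation theory and the dual of the sos cone.

The proof below uses none of these results. It rests on the single family
\begin{equation}\label{eq:F}
F_{n,2d}:=\sum_{i=1}^n x_i^{2d-4}\Bigg(x_i^4-x_i^2\sum_{j\ne i}x_j^2
+\sum_{\substack{j<k\\ j,k\ne i}}x_j^2x_k^2\Bigg),\qquad n,d\ge3.
\end{equation}
The chart shows how the cases are covered. A tick means that
$\Delta_{n,2d}=\emptyset$, and every other entry is a member of
$\Delta_{n,2d}$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
 & $n=2$ & $n=3$ & $n\ge4$\\ \hline
$d=1,2$ & $\checkmark$ & $\checkmark$ & $\checkmark$\\ \hline
$d\ge3$ odd & $\checkmark$ & $F_{3,2d}$ & $F_{n,2d}$\\ \hline
$d=4$ & $\checkmark$ & $\checkmark$ & $F_{n,2d}$\\ \hline
$d\ge6$ even & $\checkmark$ & $(x_1x_2x_3)^2F_{3,2d-6}$ & $F_{n,2d}$\\ \hline
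\end{tabular}
\end{center}
\medskip

Several ingredients come from earlier work. For $n=3$ the bracket in
\eqref{eq:F} is $(x_i^2-x_j^2)(x_i^2-x_k^2)$, so $F_{3,2d}\ge0$ is Schur's
inequality \cite{HLP} and $F_{3,6}$ is Robinson's form. This connection is
studied by Choi, Lam and Reznick in \cite{CLR2}, and we claim no novelty for
the statements about the ternary forms $F_{3,2d}$. The sextics $F_{n,6}$ are
among those of \cite{CLR}. The idea of determining the summands of a sum of
squares on the line $(t,1,1,0,\dots,0)$ is used in degree $12$ in
\cite[Theorem 4.6]{GKR}. Multiplication by $(x_1x_2x_3)^2$ is a standard
device; see \cite[Theorem 2.3]{GKR}. The use of the points $(t,1,1)$ and
$(t,1,0)$ for ternary octics goes back to Harris \cite{Har}, and the quartics
in Section~\ref{sec:sos} are familiar from the study of symmetric
inequalities. What we add is the extension \eqref{eq:F} to all $n$ and $d$,
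one argument that treats these forms together, and a short derivation of
Harris's theorem.

Section~\ref{sec:tools} contains the two tools, an inequality
(Lemma~\ref{lem:schur}) and an obstruction to being sos
(Lemma~\ref{lem:euler}). Section~\ref{sec:notsos} applies them to
\eqref{eq:F}. Section~\ref{sec:sos} deals with the ticks in the chart and
completes the proof. The forms used are collected in
Section~\ref{sec:glossary}.

\section{An inequality and an obstruction}\label{sec:tools}

\begin{lem}\label{lem:schur} (\textbf{Schur's Inequality in $n$ Variables})
Let $n\ge3$, $m\ge1$ and $y_1,\dots,y_n\ge0$, and put
\[
q_i:=y_i^2-y_i\sum_{j\ne i}y_j+\sum_{\substack{j<k\\ j,k\ne i}}y_jy_k .
\]
Then $\sum_{i=1}^n y_i^m q_i\ge0$.
\end{lem}

\begin{proof}
We may assume that $y_1$ is the largest of the $y_i$. The polynomial $q_1$ is
affine in each of $y_2,\dots,y_n$ separately, so for fixed $y_1$ its minimum
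over the cube $[0,y_1]^{n-1}$ is attained at a vertex. At a vertex with
$\ell$ coordinates equal to $y_1$ and the rest equal to $0$, its value is
\[
y_1^2\left(1-\ell+\binom{\ell}{2}\right)
=y_1^2\,\frac{(\ell-1)(\ell-2)}2\ge0 .
\]
Hence $q_1\ge0$.

For $i\ne j$, let $s$ and $p$ be the first and second elementary symmetric
functions of the $y_k$ with $k\ne i,j$. Then $q_i=(y_i-y_j)(y_i-s)+p$, and
likewise with $i$ and $j$ exchanged, so
\[
q_i+q_j=(y_i-y_j)^2+2p\ge0 .
\]
Thus at most one $q_j$ is negative. If there is one, then $j\ne1$ and
\[
\sum_{i=1}^n y_i^mq_i\ \ge\ y_1^mq_1+y_j^mq_j\ \ge\ y_j^m(q_1+q_j)\ \ge\ 0.
\qedhere
\]
\end{proof}

\begin{lem}\label{lem:euler} (\textbf{Obstruction on a Line})
Let $n,d\ge3$, and let $f$ be an even symmetric $n$-ary $2d$-ic with
\begin{equation}\label{eq:line}
f(t,1,1,0,\dots,0)=t^{2d-4}(t^2-1)^2 .
\end{equation}
If $n\ge4$ or $d$ is odd, then $f$ is not sos.
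\end{lem}

\begin{proof}
Suppose that $f$ is sos. By \eqref{eq:line}, the monomial $x_1^{2d}$ occurs
in $f$, so $x_1^d$ occurs in $h$ for some summand $h^2$. Let $c_i$ be the
coefficient of $x_i^d$ in this $h$; thus $c_1\ne0$.

Take distinct indices $i,j,k$ and a point $\varepsilon\in\mathbb R^n$ with
$\varepsilon_i,\varepsilon_j,\varepsilon_k\in\{1,-1\}$ and all other
coordinates $0$. Let $\phi(t)$ be the value of $h$ at the point obtained from
$\varepsilon$ by replacing the $i$th coordinate with $t$. Since $h^2\le f$
and $f$ is even symmetric, \eqref{eq:line} gives
\[
|\phi(t)|\le|t^{d-2}(t^2-1)|\qquad\text{for all }t\in\mathbb R .
\]
So $\phi$ vanishes at $\pm1$, and to order at least $d-2$ at $0$. Moreover,
$\deg\phi\le d$ and the coefficient of $t^d$ in $\phi$ is $c_i$. Therefore
$\phi(t)=c_i(t^d-t^{d-2})$, and in particular
\[
h(\varepsilon)=0,\qquad
\varepsilon_i\frac{\partial h}{\partial x_i}(\varepsilon)
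=\varepsilon_i\phi'(\varepsilon_i)=2c_i\varepsilon_i^d .
\]
The same holds with $j$ or $k$ in place of $i$. Euler's identity
$\sum_\ell x_\ell\,\partial h/\partial x_\ell=d\cdot h$, evaluated at
$\varepsilon$, now yields
\begin{equation}\label{eq:relation}
c_i\varepsilon_i^d+c_j\varepsilon_j^d+c_k\varepsilon_k^d=0 .
\end{equation}
If $d$ is odd, changing the sign of $\varepsilon_i$ in \eqref{eq:relation}
shows that $c_i=0$. If $n\ge4$, take all signs positive. Any three of
$c_1,\dots,c_n$ then have sum $0$, so they are all equal, and hence all $0$.
In both cases $c_1=0$, a contradiction.
\end{proof}

\section{Psd not sos even symmetric $n$-ary $2d$-ics for $n,d\ge3$}
\label{sec:notsos}

\begin{thm}\label{thm:notsos}
Let $n,d\ge3$.
\begin{enumerate}
\item[(i)] If $n\ge4$ or $d$ is odd, then $F_{n,2d}\in\Delta_{n,2d}$.
\item[(ii)] If $d\ge6$ is even, then
$(x_1x_2x_3)^2F_{3,2d-6}\in\Delta_{3,2d}$.
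\end{enumerate}
\end{thm}

\begin{proof}
(i) The form $F_{n,2d}$ is even symmetric, and it is psd by
Lemma~\ref{lem:schur} with $y_i=x_i^2$ and $m=d-2$. At $(t,1,1,0,\dots,0)$,
the terms of \eqref{eq:F} with $i\ge4$ vanish because $d\ge3$. The bracket
equals $(t^2-1)^2$ for $i=1$, and $1-(t^2+1)+t^2=0$ for $i=2,3$. So
\eqref{eq:line} holds, and Lemma~\ref{lem:euler} applies.

(ii) This form is even symmetric and psd. If it equals $\sum_r h_r^2$, then
each $h_r$ vanishes on the three coordinate planes and so is divisible by
$x_1x_2x_3$. After cancelling, $F_{3,2(d-3)}$ is sos. This contradicts (i),
since $d-3$ is odd and at least $3$.
\end{proof}

\begin{rk}
In terms of the power sums $M_r=x_1^r+\dots+x_n^r$, the bracket in
\eqref{eq:F} is $3x_i^4-2M_2x_i^2+\frac12(M_2^2-M_4)$. Hence
\[
F_{n,2d}=3M_{2d}-2M_2M_{2d-2}+\tfrac12(M_2^2-M_4)M_{2d-4},
\]
with coefficients independent of $n$. Acevedo, Blekherman, Debus and Riener
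\cite{ABDR} proved that in each degree $2d\ge6$ some such expression in even
power sums is psd for all $n$ and not sos for large $n$. The formula above is
an explicit example in every such degree, and it fails to be sos for all
$n\ge4$.
\end{rk}

\section{Psd even symmetric quartics and ternary octics are sos}
\label{sec:sos}

The first cases are well known, and we include the proof for completeness.

\begin{prop}\label{prop:easy}
If $n=2$ or $d\le2$, then $\Delta_{n,2d}=\emptyset$.
\end{prop}

\begin{proof}
In a non-zero psd binary form, the real linear factors have even multiplicity
and the others come in conjugate pairs. So the form equals
$|h|^2=(\operatorname{Re}h)^2+(\operatorname{Im}h)^2$ for a complex form $h$.
A psd even symmetric quadratic is a non-negative multiple of $\sum_i x_i^2$.
An even symmetric quartic can be written as
\[
\alpha\sum_{i<j}(x_i^2-x_j^2)^2+\beta\sum_{i<j}x_i^2x_j^2 .
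\]
If it is psd, its values at $(1,0,\dots,0)$ and $(1,\dots,1)$ show that
$\alpha,\beta\ge0$.
\end{proof}

A psd even symmetric ternary octic is $g(x_1^2,x_2^2,x_3^2)$, where
$g(a,b,c)$ is a symmetric quartic form that is non-negative for $a,b,c\ge0$.
For any symmetric ternary form $g$, write $\widehat g(t):=g(t,1,1)$.

\begin{lem}\label{lem:restrict}
A symmetric ternary quartic form $g$ is determined by $\widehat g$, and
\begin{equation}\label{eq:euler4}
3\,\widehat g\,'(1)=4\,\widehat g(1).
\end{equation}
\end{lem}

\begin{proof}
If $\widehat g=0$, then by homogeneity $g$ vanishes on the plane $b=c$. By
symmetry, $g$ is then divisible by $(a-b)(b-c)(c-a)$. The quotient is a
linear form that changes sign under every transposition, so it is $0$. This
proves the first claim. Equation \eqref{eq:euler4} is Euler's identity at
$(1,1,1)$, where the three partial derivatives of $g$ agree.
\end{proof}

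We use the following symmetric forms, where $u,v,r\in\mathbb R$ and each sum
runs over the three cyclic permutations of $(a,b,c)$:
\begin{align*}
E&:=abc(a+b+c),\\
B&:=\tfrac12\textstyle\sum ab(a-b)^2,\\
K_{u,v}&:=\tfrac12\textstyle\sum(a-b)^2\big(u(a+b-c)-vc\big)^2,\\
W_r&:=(r+2)^2(ab+bc+ca)-(2r+1)(a+b+c)^2 .
\end{align*}
Each of the quartics $E$, $B$, $K_{u,v}$, $W_r^2$ is visibly sos after the
substitution $(a,b,c)=(x_1^2,x_2^2,x_3^2)$. Setting $(a,b,c)=(t,1,1)$ gives
\begin{align*}
\widehat E&=t(t+2), & \widehat K_{u,v}&=(t-1)^2(ut-v)^2,\\
\widehat B&=t(t-1)^2, & \widehat W_r&=(t-r)\big(4-r-(2r+1)t\big).
\end{align*}

\begin{thm}\label{thm:harris} (\textbf{Harris})
$\Delta_{3,8}=\emptyset$.
\end{thm}

\begin{proof}
Let $g$ be a symmetric quartic form that is non-negative for $a,b,c\ge0$. It
suffices to write $g$ as a non-negative combination of forms $E$, $B$,
$K_{u,v}$, $W_r^2$. Put
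\[
\mu:=\inf_{t>0}\frac{\widehat g(t)}{t(t+2)}\ \ge0,\qquad
\psi:=\widehat g-\mu\widehat E .
\]
Then $\psi\ge0$ on $[0,\infty)$, and $\psi/\widehat E$ has infimum $0$ on
$(0,\infty)$.

We claim that $(t-r)^2$ divides $\psi$ for some $r\ge0$. Suppose not. Then
$\psi/\widehat E$ is positive on $(0,\infty)$ and has a positive or infinite
limit as $t\to0^+$. For its infimum to be $0$, it must tend to $0$ as
$t\to\infty$, so $\deg\psi\le1$. By \eqref{eq:euler4} applied to $g-\mu E$,
the polynomial $\psi$ is then a constant multiple of $4t-1$. No such multiple
is positive on $(0,\infty)$, which proves the claim.

\smallskip
\textit{Case $r=1$.} The quotient $\psi/(t-1)^2$ has degree at most $2$ and is
non-negative on $[0,\infty)$. Its coefficients of $t^2$ and $1$ are therefore
$u^2$ and $v^2$ for some $u,v\ge0$, and it equals $(ut-v)^2+wt$ for some $w$.
Here $w\ge0$: take $t=v/u$ if $uv>0$, let $t\to\infty$ if $u=0$, and let
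$t\to0^+$ if $v=0$. By Lemma~\ref{lem:restrict},
\[
g=\mu E+K_{u,v}+wB .
\]

\textit{Case $r\ne1$.} Since $\widehat W_r(1)=3(r-1)^2\ne0$, there is
$\alpha\ge0$ such that $\psi-\alpha\widehat W_r^{\,2}$ vanishes at $1$. By
\eqref{eq:euler4}, this polynomial is divisible by $(t-1)^2$. It is also
divisible by $(t-r)^2$, so it equals $\beta(t-1)^2(t-r)^2$ for some
$\beta\in\mathbb R$. By Lemma~\ref{lem:restrict},
\[
g=\mu E+\alpha W_r^2+\beta K_{1,r}.
\]
To see that $\beta\ge0$, we evaluate at a second zero of $W_r$.

If $r\le4$, then $s:=(4-r)/(2r+1)\ge0$ is a root of $\widehat W_r$. We have
$s\ne1$ because $\widehat W_r(1)\ne0$, and $s\ne r$ because
$r-s=2(r-1)(r+2)/(2r+1)$. So $0\le\psi(s)=\beta(s-1)^2(s-r)^2$ gives
$\beta\ge0$.

If $r>4$, then $W_r(0,1,0)=-(2r+1)<0$ and $W_r(1,1,0)=r(r-4)>0$, so
$W_r(s,1,0)=0$ for some $s\in(0,1)$. At this point $E=0$ and
$K_{1,r}\ge\frac12(s^2-1)^2>0$. So $0\le g(s,1,0)=\beta K_{1,r}(s,1,0)$ gives
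$\beta\ge0$.
\end{proof}

\noindent\textbf{Proof of the Main Theorem.}
If $n=2$, $d\le2$ or $(n,2d)=(3,8)$, then $\Delta_{n,2d}$ is empty by
Proposition~\ref{prop:easy} and Theorem~\ref{thm:harris}. For every other
pair, Theorem~\ref{thm:notsos} exhibits a member of $\Delta_{n,2d}$.
\hfill$\Box$

\section{A glossary of forms}\label{sec:glossary}

The first form below gives the counterexamples (Theorem~\ref{thm:notsos}).
The other four give the decompositions of ternary octics
(Theorem~\ref{thm:harris}).
\[
\begin{gathered}
F_{n,2d}=3M_{2d}-2M_2M_{2d-2}+\tfrac12(M_2^2-M_4)M_{2d-4},
\qquad M_r=x_1^r+\dots+x_n^r;\\
E=abc(a+b+c);\qquad B=\tfrac12\textstyle\sum_{\rm cyc}ab(a-b)^2;\\
K_{u,v}=\tfrac12\textstyle\sum_{\rm cyc}(a-b)^2\big(u(a+b-c)-vc\big)^2;\\
W_r=(r+2)^2(ab+bc+ca)-(2r+1)(a+b+c)^2.
\end{gathered}
\]

\begin{thebibliography}{99}

\bibitem{ABDR} J. Acevedo, G. Blekherman, S. Debus and C. Riener,
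\textit{Symmetric nonnegative functions, the tropical Vandermonde cell and
superdominance of power sums}, arXiv:2408.04616.

\bibitem{CL} M. D. Choi and T. Y. Lam, \textit{An old question of Hilbert},
Queen's Papers in Pure and Appl. Math. \textbf{46} (1977), 385--405.

\bibitem{CLR} M. D. Choi, T. Y. Lam and B. Reznick, \textit{Even symmetric
sextics}, Math. Z. \textbf{195} (1987), 559--580.

\bibitem{CLR2} M. D. Choi, T. Y. Lam and B. Reznick, \textit{Positive sextics
and Schur's inequalities}, J. Algebra \textbf{141} (1991), 36--77.

\bibitem{DR} S. Debus and C. Riener, \textit{Reflection groups and cones of
sums of squares}, J. Symbolic Comput. \textbf{119} (2023), 112--144.

\bibitem{GKR1} C. Goel, S. Kuhlmann and B. Reznick, \textit{On the Choi--Lam
analogue of Hilbert's 1888 theorem for symmetric forms}, Linear Algebra Appl.
\textbf{496} (2016), 114--120.

\bibitem{GKR} C. Goel, S. Kuhlmann and B. Reznick, \textit{The analogue of
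Hilbert's 1888 theorem for even symmetric forms}, J. Pure Appl. Algebra
\textbf{221} (2017), 1438--1448. Statement numbers refer to arXiv:1509.07482.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya,
\textit{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Har} W. R. Harris, \textit{Real even symmetric ternary forms},
J. Algebra \textbf{222} (1999), 204--245.

\bibitem{Hil} D. Hilbert, \textit{\"Uber die Darstellung definiter Formen als
Summe von Formenquadraten}, Math. Ann. \textbf{32} (1888), 342--350.

\bibitem{Rob} R. M. Robinson, \textit{Some definite polynomials which are not
sums of squares of real polynomials}, in: Selected Questions of Algebra and
Logic, Nauka, Novosibirsk, 1973, 264--282.

\end{thebibliography}

\end{document}
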